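\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\curl}{\operatorname{\mathbf{curl}}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bE}{\bm E}
\newcommand{\bH}{\bm H}
\newcommand{\bL}{\bm L}
\newcommand{\bV}{\bm V}
\newcommand{\bQ}{\bm Q}
\newcommand{\bW}{\bm W}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\bq}{\bm q}
\newcommand{\bz}{\bm z}
\newcommand{\bc}{\bm c}
\newcommand{\bn}{\bm n}
\newcommand{\be}{\bm e}
\newcommand{\bphi}{\bm\varphi}
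\newcommand{\bpsi}{\bm\psi}
\newcommand{\bzeta}{\bm\zeta}
\newcommand{\mct}{\mathcal{T}_h}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Equal-order elements for Maxwell eigenvalues]{Failure of equal-order finite elements for the Maxwell eigenvalue problem in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider energy-conserving approximations of the three-dimensional Maxwell eigenvalue problem that use the same finite element space, and the same discrete curl, for the electric and the magnetic field. We prove that no such method converges. This holds on every shape-regular family of triangulations, for every fixed polynomial degree, and for all bounded, uniformly positive material coefficients. It applies to Lagrange elements on any macro split, to N\'ed\'elec elements, and to discontinuous Galerkin methods with central fluxes. In a vacuum, every sufficiently long frequency interval $I$ eventually contains at least $c|I|^3$ more discrete eigenvalues than exact ones. The obstruction is topological. It is absent in two dimensions, where we prove that equal-order piecewise linear elements converge on a seven-triangle split.
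\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded Lipschitz polyhedron, and let $\varepsilon,\mu$ be measurable symmetric matrix fields with eigenvalues in $[\gamma^{-1},\gamma]$. After the magnetic field is multiplied by the imaginary unit, the Maxwell eigenvalue problem reads: Find $\omega>0$ and a nonzero pair $(\bE,\bH)\in\bH_0(\curl,\Omega)\times\bH(\curl,\Omega)$ such that
\begin{equation}\label{maxwell}
\curl\bE=\omega\mu\bH,\qquad \curl\bH=\omega\varepsilon\bE .
\end{equation}
Its eigenvalues have finite multiplicity and accumulate only at infinity \cite{Weber}. With finite element spaces $\bV_h\subset\bH_0(\curl,\Omega)$ and $\bQ_h\subset\bL^2(\Omega)$, the Galerkin method determines $\omega_h>0$ and a nonzero pair $(\bE_h,\bH_h)\in\bV_h\times\bQ_h$ from
\begin{subequations}\label{galerkin}
\begin{alignat}{2}
(\curl\bE_h,\bq)&=\omega_h(\mu\bH_h,\bq)\qquad&&\forall\bq\in\bQ_h,\\
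(\curl\bv,\bH_h)&=\omega_h(\varepsilon\bE_h,\bv)\qquad&&\forall\bv\in\bV_h.
\end{alignat}
\end{subequations}
Here $(\cdot,\cdot)$ is the $L^2$ inner product, and $\|\cdot\|$ will denote the $L^2$ norm.

If $\mu=1$ and $\curl\bV_h\subset\bQ_h$, then $\bH_h$ can be eliminated, and \eqref{galerkin} becomes the usual curl--curl method on $\bV_h$. That method converges for N\'ed\'elec elements, whereas Lagrange elements may produce spurious eigenvalues; see \cite{BFGP,BoffiActa,AFW}. Boffi, Guzm\'an and Neilan \cite{BGN} showed that the failure of Lagrange elements can be cured by the choice of mesh. Confirming computations of Wong and Cendes \cite{WC}, they proved convergence in two dimensions for linear elements on Powell--Sabin splits, and they also treated higher degrees on other triangulations. Together with Gong, they extended the theory to Worsey--Farin splits in three dimensions \cite{BGGN}.

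In all of these convergent methods, as in Yee's scheme \cite{Yee}, the two fields belong to different spaces. Much of the appeal of nodal elements, however, is that every unknown can be represented in the same way. One would like to take a single space for $\bE_h$ and $\bH_h$, apart from the boundary condition, and to use one discrete curl in both equations. We call such methods \emph{collocated}. They include equal-order Lagrange elements and the discontinuous Galerkin (DG) method with central fluxes \cite{FLLP}. Spurious modes have often been observed for them. Hesthaven and Warburton \cite{HW} found such modes for the three-dimensional DG method and added stabilization to remove them, and Tob\'on, Chen and Liu \cite{TCL} were led by a dispersion analysis to use different orders for the two fields. Spectral correctness has been proved for penalized \cite{BP} and dissipative \cite{EG} DG methods. The negative evidence that we know of concerns particular elements on particular meshes. In view of \cite{BGN,BGGN}, one could hope that a better split, a higher degree, or a different element would remove the spurious modes.

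We prove that this is impossible. Let $N(I)$ and $N_h(I)$ be the numbers of exact and discrete eigenvalues in an interval $I$, counted with multiplicity. For every local, consistent, collocated method with $\varepsilon=\mu=1$, we show that
\begin{equation}\label{intro}
\liminf_{h\to0}N_h(I)\ \ge\ N(I)+c\,|I|^3
\end{equation}
whenever the open interval $I\subset(0,\infty)$ is longer than a fixed constant. Since $N((0,\Lambda))$ grows like $\Lambda^3$ by Weyl's law \cite{Filonov}, a positive proportion of the computed spectrum is spurious. A similar bound holds for arbitrary $\varepsilon$ and $\mu$; see Theorem \ref{main}. The meshes need not be periodic or quasi-uniform, and it suffices that the method is collocated in one ball. In two dimensions the answer is the opposite: Theorem \ref{twod} gives a split of any shape-regular triangulation on which equal-order linear elements converge.

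The three-dimensional result is a finite element counterpart of the Nielsen--Ninomiya theorem \cite{NN,Friedan}, which says that a local, Hermitian, translation-invariant lattice operator cannot describe a single chiral particle. Indeed, setting $\bE=\bH$ reduces the vacuum equations to $\curl\bu=\omega\bu$, whose solutions are circularly polarized waves of one handedness. A collocated method inherits this reduction. The classical proofs use the Fourier transform on the lattice, which is not available on an unstructured mesh of a cavity. Instead, we combine $\curl-\omega$ with the three coordinate functions into one operator, localized in a ball, whose kernel and cokernel have different dimensions. Its discretization is a square matrix, and the missing dimensions must be supplied by spurious modes. Operators of this kind go back to Callias \cite{Callias}. Their matrix analogue is the spectral localizer of Loring and Schulz-Baldes \cite{LSB}, which Schulz-Baldes and Stoiber \cite{SBS} used to detect Weyl points in semimetals. We borrow this device from those works. What we add is its application to Galerkin methods on arbitrary meshes of a bounded domain, the treatment of the non-elliptic curl operator, and the count \eqref{intro}. No index theorem is assumed.

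In Section \ref{sec-framework} we state the assumptions and prove the main theorem, and in Section \ref{sec-examples} we verify the assumptions for three families of elements. Section \ref{sec-2d} contains the two-dimensional result, and Section \ref{sec-conclude} discusses the role of the hypotheses. The index is computed in the appendix.

\section{Pollution Framework}\label{sec-framework}

Let $h$ run through a sequence tending to zero. In order to include nonconforming methods, we take real finite-dimensional spaces $\bV_h,\bQ_h\subset\bL^2(\Omega)$ and a bilinear form $b_h:\bV_h\times\bQ_h\to\R$, and we consider
\begin{subequations}\label{fem}
\begin{alignat}{2}
b_h(\bE_h,\bq)&=\omega_h(\mu\bH_h,\bq)\qquad&&\forall\bq\in\bQ_h,\\
b_h(\bv,\bH_h)&=\omega_h(\varepsilon\bE_h,\bv)\qquad&&\forall\bv\in\bV_h.
\end{alignat}
\end{subequations}
The presence of the same form in both equations expresses conservation of energy. We equip $\bL^2(\Omega)\times\bL^2(\Omega)$ with the inner product $\langle(\bE,\bH),(\bv,\bq)\rangle=(\varepsilon\bE,\bv)+(\mu\bH,\bq)$ and its norm $\tn{\cdot}$. Then \eqref{fem} is the eigenvalue problem for the self-adjoint operator $\calM_h$ on $\bV_h\times\bQ_h$ given by
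\[
\langle\calM_h(\bE,\bH),(\bv,\bq)\rangle=b_h(\bE,\bq)+b_h(\bv,\bH).
\]

\begin{assumption}\label{assump}
The spaces $\bV_h$ and $\bQ_h$ have bases $\{\bphi_i\}_{i\in\mathcal I_h}$ and $\{\bphi_j\}_{j\in\mathcal J_h}$, and each basis function $\bphi_i$ is assigned a node $x_i\in\overline\Omega$. There are a constant $K\ge1$ and a nonempty open set $G\subset\Omega$, both independent of $h$, such that the following hold for small $h$.
\begin{enumerate}
\item[(A1)] \emph{Local bases.} Each $\bphi_i$ has norm one and is supported in the ball of radius $h$ about $x_i$. For each of the two bases, almost every point lies in at most $K$ supports, and
\[
K^{-1}\sum_i|a_i|^2\le\Big\|\sum_ia_i\bphi_i\Big\|^2\le K\sum_i|a_i|^2 .
\]
\item[(A2)] \emph{Local form.} The entries $b_{ij}=b_h(\bphi_i,\bphi_j)$ vanish if $|x_i-x_j|>h$, and
\[
\max_i\sum_j|b_{ij}|\,|x_i-x_j|\le K,\qquad \max_j\sum_i|b_{ij}|\,|x_i-x_j|\le K.
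\]
\item[(A3)] \emph{Consistency.} For $\bv\in C_c^\infty(\Omega)^3$ and $\bq\in C^\infty(\overline\Omega)^3$ there are $\bv_h\in\bV_h$ and $\bq_h\in\bQ_h$ that converge to $\bv$ and $\bq$ in $\bL^2(\Omega)$ and satisfy
\[
\sup_{\bw\in\bQ_h}\frac{|b_h(\bv_h,\bw)-(\curl\bv,\bw)|}{\|\bw\|}\to0,\qquad
\sup_{\bw\in\bV_h}\frac{|b_h(\bw,\bq_h)-(\bw,\curl\bq)|}{\|\bw\|}\to0 .
\]
The expansion of $\bv_h$ involves only nodes within distance $h$ of $\supp\bv$.
\item[(A4)] \emph{Collocation.} The two bases contain the same functions with nodes in $G$, and $b_{ij}=b_{ji}$ whenever $x_i,x_j\in G$.
\end{enumerate}
\end{assumption}

Conditions (A1)--(A3) are routine properties of finite element methods, with $h$ a fixed multiple of the mesh size. The substantive condition is (A4).

\begin{theorem}\label{main}
Let Assumption \ref{assump} hold. There are positive constants $c$ and $\Lambda_0$, depending only on $K$ and $G$, with the following properties.
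\begin{enumerate}
\item[(i)] If $\varepsilon=\mu=1$, then every bounded open interval $I\subset(0,\infty)$ with $|I|\ge\Lambda_0$ satisfies
\[
\liminf_{h\to0}N_h(I)\ge N(I)+c|I|^3 .
\]
\item[(ii)] For general $\varepsilon$ and $\mu$, every interval $I=(\Lambda,144\gamma^4\Lambda)$ with $\Lambda\ge\Lambda_0$ satisfies
\[
\liminf_{h\to0}N_h(I)\ge N(I)+c\Lambda^3 .
\]
\end{enumerate}
In particular, there is no subsequence along which the $j$th positive eigenvalue of \eqref{fem} converges to the $j$th eigenvalue of \eqref{maxwell} for every $j$.
\end{theorem}

We deduce this from a local statement, which involves neither the coefficients nor the boundary. It says that every ball carries approximate discrete eigenfunctions, at every large frequency, which disappear in the weak limit.

\begin{theorem}\label{local}
Let Assumption \ref{assump} hold, let $B$ be an open ball of radius $R$ with $\overline B\subset G$, and let $\omega\ge80K/R$. For small $h$ there is a function $\bw_h\in\bV_h\cap\bQ_h$, involving only nodes within distance $R/2$ of the center of $B$, such that $\|\bw_h\|=1$, $\bw_h\rightharpoonup0$ weakly in $\bL^2(\Omega)$, and
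\begin{subequations}\label{residual}
\begin{alignat}{2}
|b_h(\bw_h,\bq)-\omega(\bw_h,\bq)|&\le 50K^2R^{-1}\|\bq\|\qquad&&\forall\bq\in\bQ_h,\\
|b_h(\bv,\bw_h)-\omega(\bw_h,\bv)|&\le 50K^2R^{-1}\|\bv\|\qquad&&\forall\bv\in\bV_h.
\end{alignat}
\end{subequations}
\end{theorem}

\subsection{Preliminary results}
The proof of Theorem \ref{local} uses fields with values in $\C^3\otimes\C^2$, that is, pairs of complex vector fields. We extend $(\cdot,\cdot)$ and $b_h$ to such fields sesquilinearly, so that they are linear in the first argument. Discrete fields then have coefficients $a_i\in\C^2$. All functions are extended by zero outside $\Omega$.

For a Lipschitz function $f$ whose values are real numbers or Hermitian $2\times2$ matrices, we define a discrete multiplication operator on each of the two spaces by
\[
M^f\sum_ia_i\bphi_i=\sum_i\big(f(x_i)a_i\big)\bphi_i .
\]
Note that $M^fM^g=M^gM^f=M^{fg}$ if $g$ is scalar.

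\begin{lemma}\label{mult}
For discrete fields $\bv$ and $\bq$ there holds
\begin{align}
\|M^f\bv-f\bv\|&\le Kh\Lip(f)\|\bv\|,\label{mult1}\\
|b_h(M^f\bv,\bq)-b_h(\bv,M^f\bq)|&\le K^2\Lip(f)\|\bv\|\,\|\bq\|.\label{mult2}
\end{align}
\end{lemma}
\begin{proof}
Let $\bv=\sum a_i\bphi_i$ and $\bq=\sum d_j\bphi_j$. By (A1),
\[
|M^f\bv-f\bv|^2\le Kh^2\Lip(f)^2\sum_i|a_i|^2|\bphi_i|^2
\]
almost everywhere, and integration gives \eqref{mult1}. The left-hand side of \eqref{mult2} is at most $\Lip(f)\sum_{i,j}|b_{ij}||x_i-x_j||a_i||d_j|$. We bound this sum by the Cauchy--Schwarz inequality, (A2) and (A1).
\end{proof}

Next, we place the center of $B$ at the origin and fix $\rho,\chi\in C^\infty(\R^3;[0,1])$ such that
\begin{gather*}
\rho=1\ \text{ for }|x|\le R/2,\qquad \{\rho>0\}=B,\\
\chi=1\ \text{ for }|x|\le R/4,\qquad \chi=0\ \text{ for }|x|\ge R/2,\qquad|\nabla\chi|\le5/R.
\end{gather*}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. They are Hermitian, they anticommute, and $\sigma_j^2=1$, $\sigma_1\sigma_2\sigma_3=\mathrm i$. For $\kappa>0$ we set
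\[
F(x)=\kappa(x_1\sigma_1+x_2\sigma_2+x_3\sigma_3),\qquad\text{so that}\qquad F^2=\kappa^2|x|^2,\quad\Lip(F)=\kappa .
\]
With $F$ acting on the factor $\C^2$ and $\curl$ on the factor $\C^3$, we define
\begin{equation}\label{Adef}
A^\pm\bu=F\bu\pm\mathrm i\rho(\curl-\omega)(\rho\bu).
\end{equation}
The domain of $A^\pm$ consists of all $\bu\in L^2(\R^3;\C^3\otimes\C^2)$ for which the distribution $A^\pm\bu$ is in $L^2$. We denote the kernel by $\calN^\pm$. Its elements vanish outside $B$, because there $A^\pm=F$. The next lemma is the source of the obstruction, and it is proved in the appendix.

\begin{lemma}\label{index}
Let $\kappa\ge192/R^2$ and $\omega\ge5\sqrt\kappa$. Then $A^+$ and $A^-$ are adjoints of each other, their kernels are finite-dimensional, and
\[
\dim\calN^-=\dim\calN^++2 .
\]
\end{lemma}

\subsection{Construction of spurious modes}
\begin{proof}[Proof of Theorem \ref{local}]
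We take $\kappa=256K^2/R^2$, so that Lemma \ref{index} applies. The symbol $o(1)$ refers to $h\to0$ with $R$ and $\omega$ fixed. We proceed in four steps.\medskip

\noindent\emph{(i) Discretization of $A^\pm$.}
Let $\bW_h$ be the space of sums $\sum a_i\bphi_i$, $a_i\in\C^2$, over the nodes with $|x_i|<R-h$. Its elements are supported in $B$. By (A4) they are admissible in either argument of $b_h$, and $b_h$ is Hermitian on $\bW_h$. Let $P_h$ be the $L^2$ projection onto $\bW_h$, and define the self-adjoint operator $S_h$ on $\bW_h$ by
\[
(S_h\bu,\bv)=b_h(M^\rho\bu,M^\rho\bv)-\omega(\rho\bu,\rho\bv).
\]
The operators $A_h^\pm=P_hF\pm\mathrm iS_h$ on $\bW_h$ are adjoints of each other.

We claim that for each $\bpsi\in C_c^\infty(B)$ there are $\bpsi_h\in\bW_h$ with
\begin{equation}\label{consist}
\|\bpsi_h-\bpsi\|\to0,\qquad\|A_h^-\bpsi_h-P_hA^-\bpsi\|\to0 .
\end{equation}
Let $\bzeta_h$ be the approximation of $\bzeta=\rho\bpsi$ given by (A3). Choose $g\in C_c^\infty(B)$ equal to $1/\rho$ near $\supp\bpsi$, and set $\bpsi_h=M^g\bzeta_h$. For small $h$ we have $\bpsi_h\in\bW_h$ and $M^\rho\bpsi_h=\bzeta_h$, and $\bpsi_h\to\bpsi$ by \eqref{mult1}. Using (A3) and \eqref{mult1}, we find, uniformly for $\bv\in\bW_h$,
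\[
(S_h\bpsi_h,\bv)=b_h(\bzeta_h,M^\rho\bv)-\omega(\rho^2\bpsi_h,\bv)=\big(\rho(\curl-\omega)\bzeta,\bv\big)+o(1)\|\bv\|.
\]
This proves \eqref{consist}.\medskip

\noindent\emph{(ii) The dimension count.}
Let $\Pi^+$ be the orthogonal projection onto $\calN^+$, and consider the linear map
\[
\bW_h\times\calN^-\to\bW_h\times\calN^+,\qquad(\bu,\bc)\mapsto(A_h^+\bu+P_h\bc,\ \Pi^+\bu).
\]
By Lemma \ref{index}, its domain has larger dimension than its target. Hence its kernel contains a pair $(\bu_h,\bc_h)$ with $\|\bu_h\|^2+\|\bc_h\|^2=1$.

Let $(\bu,\bc)$ be a weak limit point of these pairs. Then $\bu$ and $\bc$ vanish outside $B$, and $\Pi^+\bu=0$. Passing to the limit in $(\bu_h,A_h^-\bpsi_h)+(\bc_h,\bpsi_h)=0$ gives
\begin{equation}\label{weakeq}
(\bu,A^-\bpsi)+(\bc,\bpsi)=0
\end{equation}
for all $\bpsi\in C_c^\infty(B)$. To extend this to $\bpsi\in C_c^\infty(\R^3)$, take $\eta_\tau\in C_c^\infty(B;[0,1])$ with $\eta_\tau=1$ for $|x|\le R-\tau$ and $|\nabla\eta_\tau|\le C/\tau$. Since $\rho\le C\tau$ on the support of $\nabla\eta_\tau$, we have
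\[
|A^-(\eta_\tau\bpsi)-\eta_\tau A^-\bpsi|\le\rho^2|\nabla\eta_\tau||\bpsi|\le C\tau|\bpsi|.
\]
We may therefore insert $\eta_\tau\bpsi$ in \eqref{weakeq} and let $\tau\to0$. It follows that $A^+\bu=-\bc$, and so
\[
\|\bc\|^2=-(A^+\bu,\bc)=-(\bu,A^-\bc)=0 .
\]
Thus $\bu\in\calN^+$, and $\Pi^+\bu=0$ forces $\bu=0$. As the limit point was arbitrary and $\calN^-$ is finite-dimensional, we conclude that $\|\bc_h\|\to0$ and
\begin{equation}\label{escape}
\bu_h\rightharpoonup0,\qquad\|\bu_h\|\to1,\qquad\|A_h^+\bu_h\|\to0 .
\end{equation}

\noindent\emph{(iii) Localization in space and frequency.}
We test $A_h^+\bu_h$ with the bounded sequence $M^F\bu_h\in\bW_h$ and take real parts. By \eqref{escape} and \eqref{mult1},
\[
\|F\bu_h\|^2=\operatorname{Im}(S_h\bu_h,M^F\bu_h)+o(1).
\]
Let $\bz_h=M^\rho\bu_h$, so that $\|\bz_h\|\le1+o(1)$. Because $(\rho\bu_h,\rho F\bu_h)$ is real and $b_h$ is Hermitian on $\bW_h$, estimate \eqref{mult2} yields
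\[
2|\operatorname{Im}(S_h\bu_h,M^F\bu_h)|=|b_h(\bz_h,M^F\bz_h)-b_h(M^F\bz_h,\bz_h)|+o(1)\le K^2\kappa+o(1).
\]
Hence $\|F\bu_h\|^2\le128K^4/R^2+o(1)$. Since $\mathrm iS_h\bu_h=A_h^+\bu_h-P_hF\bu_h$, we obtain for small $h$
\begin{equation}\label{loc}
\|S_h\bu_h\|\le\frac{12K^2}{R},\qquad
\|(1-\chi)\bu_h\|\le\frac{4}{R\kappa}\|F\bu_h\|\le\frac3{16}.
\end{equation}

\noindent\emph{(iv) Cutting off.}
Set $\tilde\bw_h=M^\chi\bu_h=M^\chi\bz_h$. By \eqref{mult1}, \eqref{escape} and \eqref{loc}, we have $\tilde\bw_h\rightharpoonup0$ and $\|\tilde\bw_h\|\ge3/4$ for small $h$. For any $\bq\in\bQ_h\otimes\C^2$, the field $M^\chi\bq=M^\rho M^\chi\bq$ lies in $\bW_h$. Therefore
\[
b_h(\bz_h,M^\chi\bq)=(S_h\bu_h,M^\chi\bq)+\omega(\rho^2\bu_h,M^\chi\bq)
=(S_h\bu_h,M^\chi\bq)+\omega(\tilde\bw_h,\bq)+o(1)\|\bq\|.
\]
By \eqref{mult2}, the left-hand side differs from $b_h(\tilde\bw_h,\bq)$ by at most $5K^2R^{-1}\|\bz_h\|\|\bq\|$. Together with \eqref{loc}, this gives
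\[
|b_h(\tilde\bw_h,\bq)-\omega(\tilde\bw_h,\bq)|\le18K^2R^{-1}\|\bq\|
\]
for small $h$. The same argument bounds $|b_h(\bv,\tilde\bw_h)-\omega(\bv,\tilde\bw_h)|$ for $\bv\in\bV_h\otimes\C^2$, because $M^\chi\bv\in\bW_h$ and $b_h$ is Hermitian there.

Finally, $\tilde\bw_h$ consists of four real vector fields. Each of them tends weakly to zero and, since $b_h$ is real, satisfies the same two bounds. The largest has norm at least $3/8$. We normalize it to obtain $\bw_h$, and \eqref{residual} follows from $18\cdot8/3<50$.
\end{proof}

\subsection{Counting the eigenvalues}
The modes of Theorem \ref{local} come in addition to the approximations of the true eigenfunctions. To make this precise, let $\Pi_h^I$ be the spectral projection of $\calM_h$ for an interval $I$.

\begin{lemma}\label{count}
Let $I\subset(0,\infty)$ be a bounded open interval, and let $\theta>0$. Suppose that $Z_h\subset\bV_h\times\bQ_h$ are subspaces of dimension $m$ such that every bounded sequence $U_h\in Z_h$ tends weakly to zero, and $\tn{\Pi_h^IU}\ge\theta\tn U$ for all $U\in Z_h$. Then $N_h(I)\ge N(I)+m$ for small $h$.
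\end{lemma}
\begin{proof}
Let $Y_1,\dots,Y_n$, $n=N(I)$, be orthonormal eigenfunctions of \eqref{maxwell} with eigenvalues $\omega_1,\dots,\omega_n\in I$. The space $C_c^\infty(\Omega)^3$ is dense in $\bH_0(\curl,\Omega)$, and $C^\infty(\overline\Omega)^3$ is dense in $\bH(\curl,\Omega)$ \cite[Chapter 3]{Monk}. Hence (A3) and a diagonal argument provide $Y_{h,j}\in\bV_h\times\bQ_h$ with $Y_{h,j}\to Y_j$ and $(\calM_h-\omega_j)Y_{h,j}\to0$. As $I$ is open, the spectral theorem gives $\Pi_h^IY_{h,j}\to Y_j$.

Let $a\in\R^n$ and $U\in Z_h$ with $|a|^2+\tn U^2=1$. Uniformly in such $U$,
\[
\langle\Pi_h^IU,\Pi_h^IY_{h,j}\rangle=\langle U,\Pi_h^IY_{h,j}\rangle\to0 .
\]
Consequently,
\[
\tn{\Pi_h^I(U+\textstyle\sum_ja_jY_{h,j})}^2=\tn{\Pi_h^IU}^2+|a|^2+o(1)\ge\min\{1,\theta^2\}+o(1).
\]
The range of $\Pi_h^I$ thus has dimension at least $n+m$ for small $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
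Fix a closed cube of side $\ell$ in $G$. Let $\omega\ge\delta\ge300K^3/\ell$, and set $R=100K^3/\delta$. Then $\omega\ge80K/R$, and the cube contains disjoint closed balls $\overline B_1,\dots,\overline B_m$ of radius $R$ with
\begin{equation}\label{balls}
m=\Big\lfloor\frac{\ell}{3R}\Big\rfloor^3\ge\Big(\frac{\ell\delta}{600K^3}\Big)^3 .
\end{equation}
Let $\bw_h^1,\dots,\bw_h^m$ be the corresponding functions from Theorem \ref{local}. For small $h$ they have disjoint supports and so are orthonormal.

For $\bq\in\bQ_h$, let $\bq^l$ be the part of its expansion with nodes in $B_l$. By (A1) and (A2), the residual of $\bw_h^l$ takes the same value at $\bq$ and at $\bq^l$, and $\sum_l\|\bq^l\|^2\le K^2\|\bq\|^2$. The same is true for $\bv\in\bV_h$. Since $50K^3/R=\delta/2$, it follows from \eqref{residual} that every $\bw$ in the span of the $\bw_h^l$ satisfies
\begin{equation}\label{span}
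|b_h(\bw,\bq)-\omega(\bw,\bq)|\le\frac\delta2\|\bw\|\|\bq\|,\qquad
|b_h(\bv,\bw)-\omega(\bw,\bv)|\le\frac\delta2\|\bw\|\|\bv\|.
\end{equation}
Let $Z_h$ consist of the pairs $U=(\bw,\bw)$ with $\bw$ in this span. Bounded sequences in $Z_h$ tend weakly to zero.

To prove (i), write $I=(\omega-\delta,\omega+\delta)$ and note that $\omega\ge\delta$. By \eqref{span}, we have $\tn{(\calM_h-\omega)U}\le\frac\delta2\tn U$ on $Z_h$, and therefore $\tn{\Pi_h^IU}^2\ge\frac34\tn U^2$. Lemma \ref{count} and \eqref{balls} give the assertion.

To prove (ii), take $\omega=\delta=8\gamma\Lambda$. Let $U=(\bw,\bw)\in Z_h$ with $\tn U=1$, so that $\gamma^{-1}\le2\|\bw\|^2\le\gamma$. Now \eqref{span} gives
\[
\langle\calM_hU,U\rangle=2b_h(\bw,\bw)\ge\omega\|\bw\|^2\ge4\Lambda,\qquad
\tn{\calM_hU}\le\tfrac32\gamma\omega=12\gamma^2\Lambda .
\]
We expand $\langle\calM_hU,U\rangle$ in eigenfunctions of $\calM_h$. The eigenvalues not exceeding $\Lambda$ contribute at most $\Lambda$. Those not smaller than $144\gamma^4\Lambda$ contribute at most $\tn{\calM_hU}^2/(144\gamma^4\Lambda)\le\Lambda$. The eigenvalues in $I$ thus contribute at least $2\Lambda$, so that $\tn{\Pi_h^IU}^2\ge(72\gamma^4)^{-1}$. We again apply Lemma \ref{count} and \eqref{balls}.

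For the last statement, choose $\Lambda\ge\Lambda_0$ such that neither endpoint of the interval in (ii) is an exact eigenvalue. Convergence of the ordered eigenvalues along a subsequence would imply $N_h(I)\to N(I)$ along it, which contradicts (ii).
\end{proof}

\begin{remark}
Part (ii) is unaffected by mass lumping. Its proof remains valid if $\langle\cdot,\cdot\rangle$ is replaced on $\bV_h\times\bQ_h$ by an inner product $\langle\cdot,\cdot\rangle_h$ that obeys the same bounds in terms of $\gamma$ and satisfies $\langle Y_h,U_h\rangle_h-\langle Y,U_h\rangle\to0$ whenever $Y_h\to Y$ and $U_h$ is bounded.
\end{remark}

\section{Examples of Collocated Methods}\label{sec-examples}

Let $\{\mct\}$ be any shape-regular family of conforming tetrahedral meshes of $\Omega$ whose mesh size tends to zero, and let $k\ge1$ be fixed. We write $h_T$ for the diameter of $T\in\mct$ and set $h=4\max_Th_T$. For $G$ we take any nonempty open set with $\overline G\subset\Omega$. We denote by $\bm{\mathcal P}_k(\mct)$ the vector fields that are piecewise polynomials of degree at most $k$, and by $\bm{\mathcal P}^c_k(\mct)$ the continuous ones. In each example below, $K$ depends only on $k$, the shape regularity, and the bound on the stabilization parameter if there is one.

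\subsection{Lagrange Elements}
The equal-order Lagrange method is \eqref{galerkin} with
\begin{equation}\label{lagrange}
\bV_h=\bm{\mathcal P}_k^c(\mct)\cap\bH_0(\curl,\Omega),\qquad\bQ_h=\bm{\mathcal P}_k^c(\mct),\qquad b_h(\bv,\bq)=(\curl\bv,\bq).
\end{equation}

\begin{theorem}\label{thm-lagrange}
The method \eqref{lagrange} satisfies Assumption \ref{assump}. Hence the conclusions of Theorem \ref{main} hold for it on every shape-regular family of meshes and for every $k\ge1$.
\end{theorem}
\begin{proof}
We use the scalar nodal basis functions multiplied by the Cartesian unit vectors, normalized in $L^2$, and we let $x_i$ be the Lagrange node. At a boundary node, the Cartesian vectors are replaced for $\bV_h$ by an orthonormal basis of the vectors normal to all boundary faces through that node. Then (A1) follows from the equivalence of norms on the reference element.

By shape regularity, neighboring elements have comparable diameters, and each row and column of $(b_{ij})$ has a bounded number of nonzero entries. If the supports of $\bphi_i$ and $\bphi_j$ share an element $T$, then $|x_i-x_j|\le Ch_T$, and $|b_{ij}|\le Ch_T^{-1}$ by an inverse estimate. This gives (A2).

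Nodal interpolants of smooth fields converge in $\bH(\curl,\Omega)$. Moreover,
\begin{equation}\label{green}
(\curl\bv,\bq)=(\bv,\curl\bq)\qquad\forall\bv\in\bH_0(\curl,\Omega),\ \bq\in\bH(\curl,\Omega).
\end{equation}
These two facts give (A3). Basis functions with nodes in $G$ vanish on $\partial\Omega$, so \eqref{green} also gives (A4).
\end{proof}

The theorem applies in particular to Alfeld and Worsey--Farin splits. On the latter, the space $\bV_h$ in \eqref{lagrange} with $k\ge2$ is the one for which the curl--curl method is shown to converge in \cite{BGGN}. Convergence is lost when the magnetic field is moved from $\curl\bV_h$ to the Lagrange space, and no further shape-regular splitting of the mesh can restore it.

\subsection{N\'ed\'elec Elements}
Let $\bQ_h\subset\bH(\curl,\Omega)$ be the N\'ed\'elec space of degree $k$, of the first or second kind. Let $\bV_h=\bQ_h\cap\bH_0(\curl,\Omega)$ and $b_h(\bv,\bq)=(\curl\bv,\bq)$.

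\begin{theorem}
This method satisfies Assumption \ref{assump}, and hence the conclusions of Theorem \ref{main}.
\end{theorem}
\begin{proof}
We use the normalized basis dual to the standard edge, face and element moments \cite{Monk}, and we let $x_i$ be the barycenter of the associated simplex. On each element these functions are multiples of covariant Piola transforms of functions from a fixed finite set. Properties (A1) and (A2) follow by scaling, as before. The canonical interpolant and \eqref{green} give (A3), and \eqref{green} gives (A4).
\end{proof}

\subsection{Discontinuous Galerkin Methods with Central Fluxes}
On an interior face $f$ with unit normal $\bn$ pointing from $T^+$ to $T^-$, we set $[\bv]=\bn\times(\bv^+-\bv^-)$ and $\{\bv\}=(\bv^++\bv^-)/2$. On a boundary face, $\bn$ is the outward normal, $[\bv]=\bn\times\bv$ and $\{\bv\}=\bv$. We take $\bV_h=\bQ_h=\bm{\mathcal P}_k(\mct)$ and
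\begin{equation}\label{dg}
b_h(\bv,\bq)=\sum_{T}\int_T\curl\bv\cdot\bq-\sum_f\int_f[\bv]\cdot\{\bq\}+\sum_{f\not\subset\partial\Omega}\eta_f\int_f[\bv]\cdot[\bq],
\end{equation}
where the real numbers $\eta_f$ are uniformly bounded. The choice $\eta_f=0$ is the central flux method. The last sum is an optional stabilization that conserves energy.

\begin{theorem}
The method \eqref{dg} satisfies Assumption \ref{assump}, and hence the conclusions of Theorem \ref{main}.
\end{theorem}
\begin{proof}
We choose an orthonormal basis on each element, with nodes at its barycenter. Then (A1) is clear, and (A2) follows from inverse and trace estimates. Integration by parts on each element gives
\begin{equation}\label{dg2}
b_h(\bv,\bq)=\sum_T\int_T\bv\cdot\curl\bq-\sum_{f\not\subset\partial\Omega}\int_f\{\bv\}\cdot[\bq]+\sum_{f\not\subset\partial\Omega}\eta_f\int_f[\bv]\cdot[\bq].
\end{equation}
Comparing \eqref{dg} with \eqref{dg2}, we see that $b_h$ is symmetric on functions that vanish near $\partial\Omega$, which is (A4). For (A3) we take continuous Lagrange interpolants $\bv_h$ and $\bq_h$. Then $b_h(\bv_h,\bw)=(\curl\bv_h,\bw)$ by \eqref{dg}, and $b_h(\bw,\bq_h)=(\bw,\curl\bq_h)$ by \eqref{dg2}.
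\end{proof}

\section{Convergence in Two Dimensions}\label{sec-2d}

We now show that the analogue of Theorem \ref{thm-lagrange} is false in the plane. Let $\Omega\subset\R^2$ be a bounded, connected Lipschitz polygon, and write $\rot\bv=\partial_1v_2-\partial_2v_1$ and $\curl q=(\partial_2q,-\partial_1q)$. The eigenvalue problem is
\[
\rot\bE=\omega H,\qquad\curl H=\omega\bE,\qquad(\bE,H)\in\bH_0(\rot,\Omega)\times H^1(\Omega).
\]
The squares of its positive eigenvalues $\omega^{(1)}\le\omega^{(2)}\le\cdots$ are the nonzero eigenvalues of the Neumann Laplacian.

Let $\{\mct\}$ be a shape-regular family of triangulations. We refine each $T\in\mct$, with vertices $y_1,y_2,y_3$ in any order, by three successive Clough--Tocher splits. First we split $T$ at its barycenter $z_1$. Next we split the triangle $y_1y_2z_1$ at its barycenter $z_2$. Last we split the triangle $y_1z_2z_1$ at its barycenter $z_3$. This divides $T$ into seven triangles and leaves its edges intact.

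Let $Q_h$ be the space of continuous piecewise linear functions on the refined mesh, and let $\bV_h=Q_h^2\cap\bH_0(\rot,\Omega)$. The equal-order method is
\begin{equation}\label{fem2d}
(\rot\bE_h,q)=\omega_h(H_h,q)\quad\forall q\in Q_h,\qquad(\rot\bv,H_h)=\omega_h(\bE_h,\bv)\quad\forall\bv\in\bV_h .
\end{equation}
We denote the $L^2$ projection onto $\bV_h$ by $\bm\Pi_h$.

\begin{lemma}\label{stab2d}
There is $\beta>0$, depending only on the shape regularity, such that $\|\bm\Pi_h\curl q\|\ge\beta\|\nabla q\|$ for all $q\in Q_h$.
\end{lemma}
\begin{proof}
Fix $T\in\mct$, and let $\phi_1,\phi_2,\phi_3$ be the hat functions of $z_1,z_2,z_3$. They vanish outside $T$. We first show that $q$ is constant on $T$ if $\int_T\phi_l\nabla q=0$ for $l=1,2,3$.

If $p_1,\dots,p_n$ are the neighbors of $z_l$ in cyclic order, then the divergence theorem shows that $6\int_T\phi_l\nabla q$ is a rotation by a right angle of $\sum_jq(p_j)(p_{j+1}-p_{j-1})$. The cycles of neighbors of $z_3$, $z_2$ and $z_1$ are
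\[
(y_1,z_2,z_1),\qquad(y_1,y_2,z_1,z_3),\qquad(y_1,z_3,z_2,y_2,y_3).
\]
We may assume that $q(y_1)=0$. The condition at $z_3$ is
\[
q(z_2)(z_1-y_1)+q(z_1)(y_1-z_2)=0,
\]
and so $q(z_1)=q(z_2)=0$. The condition at $z_2$ then reads $(q(y_2)-q(z_3))(z_1-y_1)=0$, and so $q(z_3)=q(y_2)$. The condition at $z_1$ becomes $q(y_2)(y_3-y_1)+q(y_3)(y_1-y_2)=0$. Thus $q=0$ on $T$.

The split is affine invariant. By equivalence of norms on a reference triangle and scaling, for every $q\in Q_h$ there is therefore a field $\bv_T\in\operatorname{span}\{\phi_1,\phi_2,\phi_3\}^2$ with
\[
\|\bv_T\|\le\|\nabla q\|_{L^2(T)},\qquad(\bv_T,\curl q)\ge\beta\|\nabla q\|_{L^2(T)}^2 .
\]
Testing $\bm\Pi_h\curl q$ with $\sum_T\bv_T\in\bV_h$ completes the proof.
\end{proof}

\begin{theorem}\label{twod}
Let $\omega_h^{(1)}\le\omega_h^{(2)}\le\cdots$ be the positive eigenvalues of \eqref{fem2d}. Then $\omega_h^{(j)}\to\omega^{(j)}$ as $h\to0$ for every $j$.
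\end{theorem}
\begin{proof}
Since $(\rot\bv,q)=(\bv,\curl q)$ on $\bV_h\times Q_h$, we have $\omega_h\bE_h=\bm\Pi_h\curl H_h$. By Lemma \ref{stab2d}, the numbers $(\omega_h^{(j)})^2$ are therefore the min--max values of $\|\bm\Pi_h\curl q\|^2/\|q\|^2$ over the functions in $Q_h$ with mean zero. This quotient is at most $\|\nabla q\|^2/\|q\|^2$. Comparison with the conforming method for the Neumann Laplacian gives $\limsup\omega_h^{(j)}\le\omega^{(j)}$.

For the lower bound, let $H_h^1,\dots,H_h^j$ be $L^2$-orthonormal eigenfunctions for the first $j$ eigenvalues. They are bounded in $H^1(\Omega)$ by Lemma \ref{stab2d}. Along a subsequence that realizes $\liminf\omega_h^{(j)}$, they converge weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$ to orthonormal functions $H^1,\dots,H^j$ with mean zero. Because $\bm\Pi_h$ converges strongly to the identity, $\bm\Pi_h\curl H_h^l\rightharpoonup\curl H^l$. Hence, for every unit vector $a\in\R^j$,
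\[
\Big\|\nabla\sum_la_lH^l\Big\|\le\liminf\Big\|\bm\Pi_h\curl\sum_la_lH_h^l\Big\|\le\liminf\omega_h^{(j)} .
\]
The min--max principle gives $\omega^{(j)}\le\liminf\omega_h^{(j)}$.
\end{proof}

\section{Concluding Remarks}\label{sec-conclude}

We have shown that a consistent discretization of the three-dimensional Maxwell eigenvalue problem cannot be local, energy-conserving, collocated, and free of spurious modes all at once. Each of the first three properties can be traded for the fourth. The N\'ed\'elec curl--curl method and the method of \cite{BGGN} give up collocation, the DG method of \cite{EG} gives up conservation, and Fourier methods on a periodic box give up locality.

The form of \eqref{intro} is illustrated by centered differences on a periodic cube with an even number of cells in each direction. The symbol of the discrete curl vanishes at eight points, and in the limit each exact eigenvalue appears with eight times its multiplicity. In that example the excess in $(0,\Lambda)$ has exactly the order $\Lambda^3$, and short intervals between exact eigenvalues are free of pollution.

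Theorem \ref{local} does not involve the boundary condition. It therefore also produces spurious modes for symmetric discretizations of the problem $\curl\bu=\omega\bu$ for force-free fields. On the other hand, our proof needs $K$ to be independent of $h$. It does not decide what happens when the polynomial degree tends to infinity or the meshes degenerate.

\appendix
\section{Proof of Lemma \ref{index}}

We deform $A^\pm$ into operators whose kernels can be read off from the harmonic oscillator. To make room for the deformation, we add a scalar component and work in $L^2=L^2(\R^3;\C^4\otimes\C^2)$. There are four steps.\medskip

\noindent\emph{(i) A family of operators.}
For $0\le s\le1$ we define, on the factor $\C^4=\C^3\times\C$,
\[
D_s(\bv,p)=(\curl\bv+s\nabla p,\,-s\dive\bv),\qquad J(\bv,p)=(-\bv,p).
\]
Then $D_s=-\mathrm i\sum_j\Gamma_j^s\partial_j$ with the Hermitian matrices
\[
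\Gamma_j^s(\bv,p)=(\mathrm i\,\be_j\times\bv+\mathrm i s\,p\,\be_j,\ -\mathrm i s\,\be_j\cdot\bv).
\]
The symbol of $L=D_s+\nu J$ has the eigenvalues $\pm|\xi|-\nu$ on $\{(\bv,0):\bv\cdot\xi=0\}$, and $\pm(\nu^2+s^2|\xi|^2)^{1/2}$ on the orthogonal complement. In particular, $\sum_j\xi_j\Gamma_j^s$ has norm $|\xi|$. We let $\lambda=(t,s,\nu)$ range over the connected set
\[
\mathcal P=\{(t,s,\nu)\in[0,1]\times[0,1]\times[0,\omega]:\ \nu=\omega\text{ or }s=1\}.
\]
For these parameters,
\begin{equation}\label{gap}
\text{all eigenvalues of the symbol of $L$ have modulus at least $\omega$ when $|\xi|\ge2\omega$.}
\end{equation}
With $\rho_t=t+(1-t)\rho$, we set
\[
S_\lambda=\rho_tL\rho_t,\qquad\calA_\lambda^\pm=F\pm\mathrm iS_\lambda,
\]
and we give $\calA_\lambda^\pm$ its maximal domain in $L^2$.

Test functions are dense in this domain for the graph norm. Indeed, the first-order coefficients are bounded, so the commutator with a cutoff at radius $r$ has norm $O(1/r)$, and this reduces the claim to compactly supported functions. For those we use Friedrichs' lemma \cite{Friedrichs}: if $P$ is a first-order operator with smooth coefficients and $u,Pu\in L^2$ have compact support, then the mollifications $u_\epsilon$ satisfy $Pu_\epsilon\to Pu$ in $L^2$. It follows that $\calA_\lambda^+$ and $\calA_\lambda^-$ are adjoints of each other.

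Let $T_s=\sum_j\Gamma_j^s\otimes\sigma_j$, which has norm at most $3$. Since $\mathrm i(FS_\lambda-S_\lambda F)=-\kappa\rho_t^2T_s$, test functions satisfy
\begin{equation}\label{square}
\|\calA_\lambda^\pm u\|^2=\kappa^2\big\||x|u\big\|^2+\|S_\lambda u\|^2\mp\kappa(\rho_t^2T_su,u).
\end{equation}
By density, \eqref{square} holds on the whole domain, with all terms finite.\medskip

\noindent\emph{(ii) Approximate null vectors cannot tend weakly to zero.}
We claim that, for either sign, there are no $\lambda_n\in\mathcal P$ and $u_n$ with
\begin{equation}\label{noescape}
u_n\rightharpoonup0,\qquad\|u_n\|\to1,\qquad\|\calA_{\lambda_n}^\pm u_n\|\to0 .
\end{equation}
Suppose otherwise. By \eqref{square},
\[
\limsup\big\||x|u_n\big\|\le\sqrt{3/\kappa},\qquad\limsup\|S_{\lambda_n}u_n\|\le\sqrt{3\kappa}.
\]
As $\kappa R^2\ge192$, the first bound gives $\limsup\|(1-\chi)u_n\|\le4R^{-1}\sqrt{3/\kappa}\le1/2$. Let $L_n$ be the operator $L$ for the parameter $\lambda_n$. Since $\rho_t=1$ on the support of $\chi$, the second bound gives
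\[
\limsup\|L_n(\chi u_n)\|\le\sqrt{3\kappa}+5/R<\tfrac52\sqrt\kappa\le\omega/2 .
\]
On the other hand, the functions $\chi u_n$ have a common compact support and tend weakly to zero. Their Fourier transforms are thus uniformly bounded and tend to zero pointwise, and hence in $L^2(\{|\xi|\le2\omega\})$. By \eqref{gap},
\[
\liminf\|L_n(\chi u_n)\|\ge\omega\liminf\|\chi u_n\|\ge\omega/2 .
\]
This contradiction proves the claim.

In particular, the kernel $\calN_\lambda^\pm$ of $\calA_\lambda^\pm$ contains no infinite orthonormal sequence. The integer
\[
\iota(\lambda)=\dim\calN_\lambda^--\dim\calN_\lambda^+
\]
is therefore well defined.\medskip

\noindent\emph{(iii) The function $\iota$ is constant.}
Let $\lambda_n\to\lambda$ in $\mathcal P$, and let $\Pi^\pm$ be the orthogonal projection onto $\calN_\lambda^\pm$. We consider the bordered operators
\[
\mathcal G_n^\pm:\operatorname{dom}\calA_{\lambda_n}^\pm\times\calN_\lambda^\mp\to L^2\times\calN_\lambda^\pm,\qquad
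\mathcal G_n^\pm(u,c)=(\calA_{\lambda_n}^\pm u+c,\ \Pi^\pm u).
\]
They are closed and are adjoints of each other. We show that they are bounded below for large $n$. If not, then for one of the signs and along a subsequence, there are $(u_n,c_n)$ with $\|u_n\|^2+\|c_n\|^2=1$ and $\mathcal G_n^\pm(u_n,c_n)\to0$. We may assume that $u_n\rightharpoonup u$ and $c_n\to c$. For each test function $\psi$ we have $\calA_{\lambda_n}^\mp\psi\to\calA_\lambda^\mp\psi$ in $L^2$. Hence $\calA_\lambda^\pm u=-c$ and $\Pi^\pm u=0$. It follows that $\|c\|^2=-(u,\calA_\lambda^\mp c)=0$, and then that $u=0$. The sequence $u_n$ thus satisfies \eqref{noescape}, which is impossible.

Consequently, $\mathcal G_n^+$ is bijective for large $n$. When its domain carries the graph norm, it is a bounded operator that differs from $(u,c)\mapsto(\calA_{\lambda_n}^+u,0)$ by an operator of finite rank. The latter map is therefore Fredholm of index zero. Its kernel is $\calN_{\lambda_n}^+\times\calN_\lambda^-$, and the orthogonal complement of its range is $\calN_{\lambda_n}^-\times\calN_\lambda^+$. This gives $\iota(\lambda_n)=\iota(\lambda)$. So $\iota$ is locally constant on the connected set $\mathcal P$, and hence constant.\medskip

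\noindent\emph{(iv) The two ends of the deformation.}
At $\lambda=(0,0,\omega)$, the operator $\calA_\lambda^\pm$ is the direct sum of the operator $A^\pm$ in \eqref{Adef} and of multiplication by $F\pm\mathrm i\omega\rho^2$ on the scalar component. The second summand is injective. Thus $A^+$ and $A^-$ are adjoints, their kernels are finite-dimensional, and
\[
\iota(0,0,\omega)=\dim\calN^--\dim\calN^+ .
\]

At $\lambda=(1,1,0)$ we have $S_\lambda=D_1$ and $D_1^2=-\Delta$. Integration by parts gives
\[
\kappa^2\big\||x|u\big\|^2+\|\nabla u\|^2=\sum_j\|\partial_ju+\kappa x_ju\|^2+3\kappa\|u\|^2,
\]
and \eqref{square} becomes
\begin{equation}\label{osc}
\|\calA_\lambda^\pm u\|^2=\sum_j\|\partial_ju+\kappa x_ju\|^2+\kappa\big((3\mp T_1)u,u\big).
\end{equation}
Since $D_1^2=-\Delta$, the matrices $\Gamma_j=\Gamma_j^1$ are anticommuting involutions. Their product is $\Gamma_1\Gamma_2\Gamma_3=\mathrm i$. To see this, apply $\Gamma_3$, $\Gamma_2$, $\Gamma_1$ in turn:
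\[
(\bm0,1)\mapsto(\mathrm i\be_3,0)\mapsto(-\be_1,0)\mapsto(\bm0,\mathrm i),\qquad
(\be_3,0)\mapsto(\bm0,-\mathrm i)\mapsto(\be_2,0)\mapsto(\mathrm i\be_3,0).
\]
The vectors $(\be_1,0)$ and $(\be_2,0)$ are handled by permuting the indices cyclically, which does not change the product.

The three matrices $\Gamma_j\otimes\sigma_j$ are therefore commuting, trace-free Hermitian involutions on $\C^8$ with product $-1$. Their joint eigenvalues are $(-1,-1,-1)$ and the three permutations of $(1,1,-1)$, each with multiplicity two. Their sum $T_1$ has the eigenvalue $-3$ with multiplicity two, and its only other eigenvalue is $1$. By \eqref{osc}, $\calA_\lambda^+$ is injective, while the kernel of $\calA_\lambda^-$ consists of the functions $e^{-\kappa|x|^2/2}a$ with $T_1a=-3a$. Hence $\iota(1,1,0)=2$. Together with step (iii), this proves Lemma \ref{index}.\qed

\end{document}
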